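# Exact and time-optimal generation of NOON states in a Tonks–Girardeau gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impenetrable bosons on a ring can be stirred into a superposition in which either all atoms rotate or none do. Optimal control and shortcuts to adiabaticity speed up this process, but the known protocols are approximate, and the shortest possible duration has not been determined. Here we show that an external potential can create this NOON state with unit fidelity, for any number of atoms and in any prescribed time, with a pulse area bounded independently of both. We also find the speed limit. For large gases whose excess energy stays small compared with the Fermi energy, the minimal time is $L/2v_F$, where $L$ is the circumference and $v_F$ the Fermi velocity. No potential does better, and a single rotating sinusoidal lattice attains this time. For large excess energy $W$, the minimal time scales as $W^{-1/2}$. All results are proved analytically.

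## 1. Introduction

NOON states, in which $N$ particles collectively occupy one of two configurations, are a resource for interferometry and a test of quantum mechanics at large scales. Hallwood *et al* [1] proposed creating them with bosons on a ring in the Tonks–Girardeau (TG) regime [2]. A slowly accelerated barrier couples the gas at rest to the gas with one unit of angular momentum per atom, and leaves it in a superposition of the two.

Since such states are fragile, several faster methods have been developed. Schenke *et al* [3] obtained Rabi-like oscillations by suddenly moving a weak barrier, and related oscillations occur in ring superlattices [4]. Martínez-Garaot *et al* [5] designed a fast quasi-adiabatic ramp and tested it for $N=3$ and $9$. Schloss *et al* [6], whose work is our starting point, used numerical optimal control for $N\le5$. They also gave a five-step shortcut to adiabaticity (STA) whose simulated fidelity remains high up to $N=21$. Two of its steps are adiabatic, and its acceleration step is only approximate on a ring. More recent schemes treat two-mode Bose–Hubbard models [7] or dipolar lattice rings [8].

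Exact preparation has been studied in mathematical control theory, usually with a few fixed control profiles. Any number of orbitals on an interval can be controlled simultaneously in a sufficiently long time [9], and a single wavefunction on a ring can be controlled in an arbitrarily short time [10]. These results do not give fast control of a whole Fermi sea at a cost uniform in $N$.

Here we allow the shape of the potential to vary, and obtain what are to our knowledge the first exact protocol and the first sharp speed limit for this problem. Let $T_*=L/2v_F$, which decreases as $1/N$ on a given ring. Let $W$ be the largest excess kinetic energy of the whole gas during the process, and $E_F$ the Fermi energy. We prove the following.

1. A square lattice pulse of duration $nT_*$ has infidelity at most $0.007/n^4+0.085/(nN)^2$, for all $N\ge3$ and integers $n\ge1$.
2. A shaped pulse of duration $T_*$ has fidelity tending to one, and $W/E_F$ tending to zero, as $N\to\infty$.
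3. No potential achieves this in a time $\kappa T_*$ with fixed $\kappa<1$.
4. For every $N$ and every $T>0$, some potential of pulse area at most $9\hbar$ gives fidelity exactly one.
5. For $T\ll T_*$, the energy cost $W=O(T^{-2})$ of this exact protocol is optimal up to a constant.

Section 2 describes the system and the figures of merit. Section 3 treats the time-optimal control problem (Results 1–3), and Section 4 constructs the exact shortcut (Results 4 and 5). We conclude in Section 5.

## 2. NOON states on a ring

We set $\hbar$, the atomic mass and $L$ to one. By the Bose–Fermi mapping [2], a TG gas evolves like $N$ free fermions with the single-particle Hamiltonian

$$H=\tfrac12p^2+V(x,t).$$

The mapping preserves overlaps and kinetic energies. The orbitals are periodic for odd $N$ and antiperiodic for even $N$, and both cases are covered by the basis

$$e_r(x)=e^{2\pi i[r-(N-1)/2]x},\qquad E_r=2\pi^2\Big(r-\frac{N-1}{2}\Big)^2,\qquad r\in\mathbb Z.$$

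Multiplication by $z=e^{2\pi ix}$ sends $e_r$ to $e_{r+1}$. In these units

$$v_F=\pi N,\qquad E_F=\frac{v_F^2}{2},\qquad T_*=\frac1{2\pi N}.$$

The initial ground state fills the Fermi sea $e_0,\dots,e_{N-1}$, and the rotating state fills $e_1,\dots,e_N$. Their equal superposition, the NOON state, is a single determinant with orbitals

$$e_1,\ \dots,\ e_{N-1},\qquad \chi=\frac{e_0+e^{i\varphi}e_N}{\sqrt2}.\tag{1}$$

For odd $N$ this is the STA target of [6]. Translating the potential changes $\varphi$ at will, so, as in [6], we identify targets that differ by a translation.

A *protocol* is a real potential on $0\le t\le T$ with finite pulse area

$$A=\int_0^T\|V(\cdot,t)\|_\infty\,dt.$$

Let $U(t)$ be its single-particle propagator, $P_0$ the projector on the Fermi sea, $P(t)=U(t)P_0U(t)^\dagger$, and $P'$ the projector on the orbitals (1). The many-body fidelity $F$ is the squared modulus of the determinant of orbital overlaps. Hence $F=\prod_i\cos^2\theta_i$, where $\theta_i$ are the principal angles between the ranges of $P(T)$ and $P'$. In particular,

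$$\max_i\theta_i\le\arccos\sqrt F,\qquad \|P(T)-P'\|\le\sqrt{1-F}.\tag{2}$$

We measure the energy cost by

$$W=\sup_t\ \mathrm{Tr}\,\big[(P(t)-P_0)\,p^2/2\big].$$

For comparison, the NOON state itself has excess energy $2E_F/N$.

Two facts will be needed for the lower bounds. First, write $\rho_r(t)=\langle e_r|P(t)|e_r\rangle$. Number conservation turns the trace above into $\sum_r|E_r-E_F|\,|\rho_r(t)-\rho_r(0)|$. Every unit vector $\psi$ in the range of $P(t)$ has $|\langle e_r|\psi\rangle|^2\le\rho_r(t)$, and therefore

$$\langle\psi|(p^2-v_F^2)_+|\psi\rangle\le2W,\tag{3}$$

where $(\cdot)_+$ is the positive part. Second, $V$ commutes with every smooth function $f(x)$. For solutions $\phi$ and $\psi$, with $\psi$ of bounded kinetic energy, this gives the continuity equation

$$\frac{d}{dt}\langle\phi|f|\psi\rangle=\Big\langle\phi\Big|f'p-\frac i2f''\Big|\psi\Big\rangle.\tag{4}$$

## 3. Optimal control

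Only one orbital in (1) differs from the initial state, and it must be coupled across the Fermi sea. We therefore keep the resonant coupling used in [3, 4] and discard all other Fourier components of the barrier. What remains is a rotating lattice with one site per atom,

$$V(x,t)=\frac{2}{T_*}\,u(t/T_*)\cos[2\pi N(x-\pi t)],\tag{5}$$

with a real envelope $u$. Put $s=t/T_*$. Since $E_{r+N}-E_r=2\pi^2N(2r+1)$, the interaction-picture amplitudes obey exactly

$$i\frac{dc_r}{ds}=u(s)\big[e^{2\pi i(r-N)s}c_{r-N}+e^{-2\pi irs}c_{r+N}\big].\tag{6}$$

Momentum space thus splits into $N$ independent ladders $r+N\mathbb Z$, each holding one particle. The link from $r$ to $r+N$ has the integer detuning $r$, so only the desired link is resonant. The overlap matrix is diagonal, and

$$1-F\le\sum_{r=0}^{N-1}(1-F_r),\tag{7}$$

where $F_r$ is the fidelity of the orbital that starts in $e_r$.

### 3.1. Optimising over the pulse duration

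The integer detunings suggest choosing $T=nT_*$ with integer $n\ge1$. We first take the constant envelope $u=\pi/4n$, which gives a lattice amplitude $\pi^2N/n$.

**Result 1.** *For every $N\ge3$, this square pulse satisfies*

$$1-F\le\frac{0.007}{n^4}+\frac{0.085}{n^2N^2}.\tag{8}$$

To prove this, call $e_{r+mN}$ site $m$ of ladder $r$, and multiply its amplitude by $e^{-2\pi iD_ms}$, where $D_m=mr+Nm(m-1)/2$. These factors equal one at $s=n$. The propagator is then $e^{-2\pi inh}$, where $h$ is tridiagonal with diagonal entries $D_m$ and hopping $\lambda=1/8n$. The hopping term has norm $2\lambda\le1/4$.

For probabilities $w_i$ and real $\mu_i,\sigma$, the minimising property of the variance gives

$$1-\Big|\sum_iw_ie^{-2\pi in\mu_i}\Big|^2\le\sum_iw_i\min\big\{4,\ (2\pi n)^2\,\mathrm{dist}(\mu_i-\sigma,\mathbb Z)^2\big\}.\tag{9}$$

*Non-resonant ladders.* For $r\ne0$, put $a=\min(r,N-r)$, $b=N-a$, $y=1+a/b$ and $c=160/159$. After reflecting the ladder if necessary,

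$$D_0=0,\qquad D_1=a,\qquad D_{-1}=b,\qquad D_m\ge b+3a\quad(|m|\ge2).$$

By the min–max principle, $h$ has an eigenvalue $\mu_0\le0$ and two eigenvalues $\mu_1,\mu_2$ in $[a-\frac14,b+\frac14]$. All others are at least $b+3a-\frac14$. Let $w_i$ be their spectral weights on site $0$, so that the left side of (9) is $1-F_r$.

For an eigenvector $\phi$ with eigenvalue $\mu\le b+\frac14$, eliminating the sites $|m|\ge2$ leaves

$$\mu\phi_0=\lambda(\phi_1+\phi_{-1}),\qquad(\mu-D_{\pm1}+\lambda^2\gamma_\pm)\phi_{\pm1}=\lambda\phi_0.$$

Here $\gamma_\pm$ are diagonal resolvent elements of the eliminated half-ladders. They satisfy $0<\gamma_\pm\le(3a-\frac12)^{-1}\le0.4/a$, so $\lambda^2\gamma_\pm\le a/160$. It follows that $|\mu_0|\le c\lambda^2y/a$.

Eliminating $\phi_0$ shows that $\mu=\mu_{1,2}$ is an eigenvalue of

$$\begin{pmatrix}a-\lambda^2\gamma_+&0\\0&b-\lambda^2\gamma_-\end{pmatrix}+\frac{\lambda^2}{\mu}\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$

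Thus $\mu\ge a/c$, and $\mu$ differs from $a$ or $b$ by a shift between $-0.4\lambda^2/a$ and $2c\lambda^2/a$. Using also $\sum_iw_i\mu_i=D_0=0$, we obtain

$$\mathrm{dist}(\mu_{1,2}-\mu_0,\mathbb Z)\le\frac{c\lambda^2(2+y)}{a},\qquad w_1+w_2\le\frac{c|\mu_0|}{a}\le\frac{c^2\lambda^2y}{a^2}.$$

Every remaining eigenvalue has $\mu\ge3.75a$ and $\mu-D_{\pm1}\ge2.75a$. The eigenvalue equations on sites $0,\pm1$ then give $|\phi_0|\le\lambda^2(|\phi_2|+|\phi_{-2}|)/(10a^2)$. By completeness, these eigenvectors have total weight at most $0.04\lambda^4/a^4$.

Taking $\sigma=\mu_0$ in (9), and using $2\pi n\lambda=\pi/4$, yields

$$1-F_r\le\frac{\lambda^4}{a^4}\big[0.64\,y(2+y)^2+0.16\big].$$

For $a=1$ we have $y\le3/2$ and the bracket is below $12$. Otherwise $y\le2$ and it is below $21$. Each $a$ occurs at most twice, so these ladders contribute at most $2[12+21(\pi^4/90-1)]\lambda^4<0.007/n^4$ to (7).

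*Resonant ladder.* For $r=0$, the symmetry $m\to1-m$ splits $h$ into two half-ladders $h_\pm$. Their diagonals are $(\pm\lambda,N,3N,\dots)$ and their first sites are $f_\pm=(e_0\pm e_N)/\sqrt2$. The final overlap with $(e_0-ie_N)/\sqrt2$ is

$$\frac12\sum_\pm\langle f_\pm|e^{-2\pi in(h_\pm\mp\lambda)}|f_\pm\rangle.$$

With its first site removed, $h_\pm\mp\lambda$ is bounded below by $\Delta=N-3\lambda\ge7N/8$. The lowest eigenvalue of $h_\pm\mp\lambda$ therefore lies in $[-\lambda^2/\Delta,0]$ and has weight at least $1-\lambda^2/\Delta^2$ on $f_\pm$. Equation (9) with $\sigma=-\lambda^2/2\Delta$ gives

$$1-F_0\le\Big(\frac{\pi^2}{64}+4\Big)\frac{\lambda^2}{\Delta^2}<\frac{0.085}{n^2N^2},$$

which completes the proof of (8).

A pulse of duration $T_*$ thus has $F>0.99$ for every $N\ge6$. For $N=21$ and $n=4$, the infidelity is below $4\times10^{-5}$ at $T\approx0.030$, with a lattice amplitude of about $52$. The STA simulated in [6] for this particle number uses five steps of duration $10$ each and a trap of height $5000$.

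### 3.2. Optimising over the lattice depth

The first term in (8) does not vanish as $N$ grows. We now remove it by shaping the envelope.

**Result 2.** *There is an envelope $u$ on $[0,1]$, independent of $N$ and with $|u|\le1$, for which the pulse (5) of duration $T_*$ has*

$$1-F\le64/N,\qquad W=O(N\log N).$$

Consider first an isolated link of detuning $j\in\mathbb Z$,

$$i\dot\alpha_j=u\,e^{-2\pi ijs}\beta_j,\qquad i\dot\beta_j=u\,e^{2\pi ijs}\alpha_j,\qquad\alpha_j(0)=1,\quad\beta_j(0)=0.\tag{10}$$

We want $i\beta_j(1)=\delta_{j0}/\sqrt2$ for all $j$ at once. This is a selective excitation problem of the kind solved in magnetic resonance [11]. We use a fixed-point iteration, as has been done in quantum signal processing [12].

The Dyson term of order $2k+1$ involves times $s_1<\dots<s_{2k+1}$ and the phase $e^{2\pi ij\sigma}$, where $\sigma=s_1-s_2+\dots+s_{2k+1}$. These times cut $[0,1]$ into $2k+2$ gaps, and $\sigma$ is the total length of the odd-numbered ones. Rescaling the odd gaps by $\sigma$ and the even gaps by $1-\sigma$ gives

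$$i\beta_j(1)=\int_0^1e^{2\pi ij\sigma}\sum_{k\ge0}(-1)^kB_k[u](\sigma)\,d\sigma,$$

$$B_k[u](\sigma)=\frac{[\sigma(1-\sigma)]^k}{(k!)^2}\Big\langle\prod_{i=1}^{2k+1}u\big(\sigma\xi_i+(1-\sigma)\zeta_i\big)\Big\rangle.$$

The average is uniform over the two simplices of rescaled gaps, and $\xi_i,\zeta_i\in[0,1]$ are partial sums of those gaps. As $B_0[u]=u$, it suffices to solve

$$u=\frac1{\sqrt2}-\sum_{k\ge1}(-1)^kB_k[u].\tag{11}$$

Consider the real functions with $|u|\le1$ and Lipschitz constant at most $7$, which form a complete space in the supremum norm. We have $\sigma(1-\sigma)\le1/4$ and

$$\sum_{k\ge1}\frac{4^{-k}}{(k!)^2}<0.27,\qquad\sum_{k\ge1}\frac{(2k+1)4^{-k}}{(k!)^2}<0.832,\qquad\sum_{k\ge1}\frac{k\,4^{1-k}}{(k!)^2}<1.14.$$

The right side of (11) is therefore bounded by $1/\sqrt2+0.27<1$, and its Lipschitz constant in $\sigma$ is at most $1.14+7\times0.832<7$. As a function of $u$, it is a contraction with ratio $0.832$. Iterating (11) thus converges to the required envelope.

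We now restore the full ladders. To orbital $r$ assign the link $(j,j+N)$, with $j=r$ if $r\le N/2$ and $j=r-N$ otherwise. Let $\phi=\alpha e_j+\beta e_{j+N}$ be the solution that starts in $e_r$ and uses only this link. The final two-level propagator is diagonal for $j\ne0$, so $\phi(1)$ is the target orbital up to a phase. If $G$ is the propagator of (6), the true solution $\psi$ satisfies

$$\psi(s)-\phi(s)=-i\int_0^sG(s,s')\,u\,\big[\alpha e^{-2\pi i(j-N)s'}e_{j-N}+\beta e^{2\pi i(j+N)s'}e_{j+2N}\big]\,ds'.$$

Both detunings have modulus at least $N/2$. Each exponential multiplies a vector of norm at most $1$ and Lipschitz constant at most $7+1+2=10$, the three terms coming from $u$, the amplitude and $G$. Integration by parts gives

$$\|\psi(s)-\phi(s)\|\le2\,\frac{2+10}{\pi N}<\frac8N,$$

and (7) yields $1-F\le64/N$.

For the energy, integration by parts in (10) gives $|\beta_j(s)|\le2/|j|$ for $j\ne0$. The assigned link has energy difference $2\pi^2N|2j+1|$, so these links contribute $O(N\log N)$ in total.

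To treat the other sites, give the site $j+mN$ the weight $2^{|m|}$. The generator of (6) is bounded uniformly in $N$ in this weighted norm, so the estimate of $\psi-\phi$ remains $O(1/N)$. These sites have energy $O(m^2N^2)$ and hence contribute $O(1)$ per orbital. This proves Result 2.

### 3.3. Speed limit for the Tonks–Girardeau gas

The pulse just constructed has $F\to1$ and $W/E_F\to0$. We now show that no potential, of any shape or strength, achieves both in a smaller fraction of $T_*$.

**Result 3.** *For every $0<\kappa<1$ there is a $\delta>0$ such that every protocol with $N\ge1/\delta$, $W\le\delta E_F$ and $T\le\kappa T_*$ has $F\le1-\delta$.*

Light cones are a standard obstruction to preparing cat states [13], and our first step is a propagation estimate of a known type [14]. The usual comparison of two separated regions would stop at $L/4v_F$, when their light cones meet. The sharp constant comes from the second step, which uses the edge of the Fermi sea.

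Suppose the claim fails. Then there is a sequence of protocols with $N\to\infty$, $W/N^2\to0$, $F\to1$ and $v_FT\le\kappa/2$. Fix $\eta=(1-\kappa)/6$, and let $d_y(x)$ be the distance from $x$ to $y$ along the ring.

*Step 1: occupied orbitals do not reach the opposite side of the ring.* Choose a smooth function $\Theta$ that rises from $0$ to $1$ on $[\eta,2\eta]$, with $\Theta'=g^2$ for a smooth real $g$. Put $f=\Theta(d_y(x)-v_Ft)$. Since $2\eta+\kappa/2=1/2-\eta$, this function is constant near both kinks of $d_y$. Moreover,

$$\partial_tf=-v_F(g_+^2+g_-^2),\qquad\partial_xf=g_+^2-g_-^2,$$

where $g_\pm$ are translated or reflected copies of $g$.

Let $\tilde p$ be the momentum clipped to $[-v_F,v_F]$. For a normalised solution $\psi(t)$ starting in the Fermi sea, (3) gives $\|(p-\tilde p)\psi\|\le\sqrt{2W}$. Also $\|[z^m,\tilde p]\|\le2\pi|m|$, so a Fourier expansion bounds $\|[g_\pm,\tilde p]\|$ by a constant depending only on $\eta$. We insert

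$$g_\pm^2p=g_\pm\tilde pg_\pm+g_\pm[g_\pm,\tilde p]+g_\pm^2(p-\tilde p)$$

into the real part of (4). The first term contributes at most $v_F\|g_\pm\psi\|^2$, which is compensated by $\partial_tf$. Thus $d\langle f\rangle/dt\le C_\eta(1+\sqrt W)$. Since $T(1+\sqrt W)\to0$,

$$\|\mathbf 1_{d_y\ge1/2-\eta}\,U\psi\|\le\|\mathbf 1_{d_y\ge\eta}\,\psi\|+o(1)\|\psi\|,\tag{12}$$

uniformly in $y$ and in $\psi$ in the Fermi sea. Here and below $U=U(T)$.

*Step 2: no amplitude crosses from one half of the sea to the opposite edge.* Runge's theorem states that a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set. Applying it to $-1/z$ on a circular arc, we obtain a polynomial, independent of $N$, with

$$Y(z)=\sum_{m=0}^MY_mz^m,\qquad Y_0=1,\qquad|Y(e^{2\pi ix})|\le\eta/4\quad\text{for }d_0(x)\ge\eta.$$

Split $P_0=Q_-+Q_+$ into the modes with $r<N/2$ and those with $r\ge N/2$. Let $\phi$ be a unit vector in the range of $Q_-$. For large $N$, the vector $\psi_y=Y(ze^{-2\pi iy})\phi$ lies in the Fermi sea, and its norm is bounded independently of $N$. By (12),

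$$\|\mathbf 1_{d_y\ge1/2-\eta}\,U\psi_y\|\le\eta/4+o(1).$$

Let $k=(2\eta)^{-1}\mathbf 1_{d_0\ge1/2-\eta}$ and $k_m=\int_0^1k(x)e^{2\pi imx}dx$, so that $k_0=1$. Averaging over $y$ gives a vector

$$\Phi=\int_0^1k(x-y)\,U\psi_y\,dy=\sum_{m=0}^MY_mk_m\,z^{-m}Uz^m\phi$$

of norm at most $1/8+o(1)$. Its component along $e_N$ is

$$\langle e_N|\Phi\rangle=\langle e_N|U\phi\rangle+\sum_{m=1}^MY_mk_m\langle e_{N+m}|Uz^m\phi\rangle.$$

For $m\ge1$, the mode $e_{N+m}$ is empty in the target, whereas $Uz^m\phi$ lies in the range of $P(T)$. By (2) the sum is $o(1)$, uniformly in $\phi$. Hence

$$\|Q_-U^\dagger e_N\|\le\tfrac18+o(1).$$

The reflected argument, with $z^{-1}$ in place of $z$, gives $\|Q_+U^\dagger e_0\|\le\frac18+o(1)$.

*Step 3: the coherence is too small.* These two bounds imply

$$|\langle e_N|P(T)|e_0\rangle|\le\|Q_-U^\dagger e_N\|+\|Q_+U^\dagger e_0\|\le\tfrac14+o(1).$$

The NOON state has $|\langle e_N|P'|e_0\rangle|=1/2$, which contradicts (2). This proves Result 3, and shows that the pulse of Section 3.2 is asymptotically time-optimal at low energy.

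## 4. Shortcuts to adiabaticity

We now add higher harmonics to the lattice so that every unwanted transition cancels exactly. The result is a rotation between two momentum states that returns all other occupied states to themselves, with no adiabatic stage.

Addressing momentum links by separate Bragg frequencies is familiar from momentum-space lattices [15]. Solving the linearised problem and controlling the remainder by a smoothing estimate follows Beauchard and Laurent [16]. The additional ingredient here is an exact orthogonality, which makes every constant independent of the number of orbitals and of the duration.

### 4.1. Inverse engineering of the potential

Fix an integer $K\ge1$, and consider potentials $V=\sum_{m\ne0}V_m(t)z^{mK}$ on a time window of length $\tau=1/(2\pi K)$. The transition frequencies $\omega_{r,m}=E_{r+mK}-E_r$ satisfy

$$\omega_{r,m}-\omega_{r',m}=\frac{2\pi}{\tau}\,m(r-r').$$

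For each $m\ne0$, the functions $e^{i\omega_{r,m}t}$ with $r\in\mathbb Z$ are therefore orthogonal on $[0,\tau]$.

Let $R\subset\mathbb Z$ be a finite set with distinct residues modulo $K$. Choose $r_0\in R$ and put $S=R\cup\{r_0+K\}$. Let $\Lambda$ consist of all pairs $(r,m)$ with $r\in S$ and $m\ne0$, except $(r_0+K,-1)$. Different elements of $\Lambda$ then describe different links $\{r,r+mK\}$.

For complex coefficients $q=(q_{r,m})_{(r,m)\in\Lambda}$, define the real potential

$$V[q](x,t)=\frac i\tau\sum_{(r,m)\in\Lambda}q_{r,m}\,e^{-i\omega_{r,m}t}z^{mK}+\text{c.c.}\tag{13}$$

Let $X^{(k)}_{r,m}(t)$ be the $k$th Dyson term of the interaction-picture amplitude from $e_r$ to $e_{r+mK}$, for $r\in S$ and $m\in\mathbb Z$. Since $\omega_{r,-m}=-\omega_{r-mK,m}$ and no link is counted twice, orthogonality gives

$$X^{(1)}_{r,m}(\tau)=-i\int_0^\tau V_m(t)e^{i\omega_{r,m}t}dt=q_{r,m},\qquad(r,m)\in\Lambda.\tag{14}$$

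All first-order amplitudes can thus be set independently.

To bound the higher orders, we use the weights $w_m=1.05^{|m|}$, which obey $w_{m+m'}\le w_mw_{m'}$, and define

$$\|X\|=\sum_mw_m\Big(\sum_r|X_{r,m}|^2\Big)^{1/2},\qquad\nu=\sum_mw_m\Big(\tau\int_0^\tau|V_m|^2dt\Big)^{1/2}.$$

Orthogonality in (13) gives $\nu\le2\|q\|$. Bessel's inequality, applied to $V_m\mathbf 1_{[0,t]}$, gives $\|X^{(1)}(t)\|\le\nu$ for all $t\le\tau$. This is the step that removes any dependence on the number of orbitals.

The Dyson recursion is a convolution in $m$, up to phases, so

$$\|X^{(k+1)}(t)\|\le\int_0^t\sum_mw_m|V_m(t')|\,\|X^{(k)}(t')\|\,dt'.$$

By the Cauchy–Schwarz inequality, $\int_0^\tau\sum_mw_m|V_m|\,dt\le\nu$. The pulse area of the window is therefore at most $\nu$, and

$$\|X^{(k)}(t)\|\le\frac{\nu^k}{(k-1)!}.\tag{15}$$

Now vary the potential in a direction of size $\delta\nu$. For $k\ge2$, the earliest factor in $X^{(k)}$ contributes at most $\nu^{k-1}\delta\nu/(k-1)!$ to the derivative. The other factors together contribute at most $\nu^{k-1}\delta\nu/(k-2)!$.

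Let $\mathcal R(q)=\sum_{k\ge2}X^{(k)}(\tau)$, restricted to $\Lambda$. On the ball $\|q\|\le0.1$ we have $\nu\le0.2$, and summing the bounds above gives

$$\|\mathcal R(q)\|\le0.2\,(e^{0.2}-1)<0.0443,$$

$$\|\mathcal R(q)-\mathcal R(q')\|\le2\,(1.2\,e^{0.2}-1)\|q-q'\|\le0.94\,\|q-q'\|.\tag{16}$$

### 4.2. Shortcut for a single transition

Let $q^*$ have the single non-zero entry $q^*_{r_0,1}=\sin(\pi/60)$, so that $\|q^*\|<0.055$. By (16), the iteration

$$q\mapsto q^*-\mathcal R(q)\tag{17}$$

is a contraction of the ball $\|q\|\le0.1$ into itself. At its fixed point, (14) shows that the exact amplitudes on $\Lambda$ equal $q^*$. The coefficients decay exponentially in $|m|$ while the frequencies grow quadratically, so $V[q]$ is smooth on the window.

The resulting propagator multiplies each $e_r$ with $r\in R\setminus\{r_0\}$ by a phase. It also preserves the span of $e_{r_0}$ and $e_{r_0+K}$. On this span it is a unitary matrix with off-diagonal modulus $\sin(\pi/60)$, and hence a rotation by $\pi/60$ multiplied on both sides by diagonal phase matrices.

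Translating the potential by $y$ conjugates this matrix by $\mathrm{diag}(1,e^{-2\pi iKy})$. When the pulse is repeated, we can therefore choose each translation so that the phase matrix between consecutive rotations is a multiple of the identity. The angles then add. Fifteen windows split $e_{r_0}$ equally between the two states, and thirty windows exchange them. In both cases the other states of $R$ acquire only phases.

### 4.3. Exact acceleration of the Tonks–Girardeau gas

**Result 4.** *For every $N\ge1$ and $T>0$ there is a protocol, smooth in $x$ and piecewise smooth in $t$, with*

$$F=1,\qquad A\le9,\qquad W\le C\,(E_F+T^{-2}),\tag{18}$$

*where $C$ is an absolute constant. If $T\ge15T_*$, one can take $A\le3$.*

For $T\ge15T_*$, choose $K=N$, $R=\{0,\dots,N-1\}$ and $r_0=0$. Fifteen windows, each of duration $T_*$ and area at most $0.2$, produce the orbitals (1) up to phases. Any spare time is spent beforehand with $V=0$.

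For shorter times, we pass through a state of high momentum. Put $J=\max\{N+1,\lceil45/(2\pi T)\rceil\}$ and apply two stages.

1. Take $K=J+N$, $R=\{0,\dots,N-1\}$ and $r_0=0$. Fifteen windows split $e_0$ equally between $e_0$ and $e_{J+N}$.
2. Take $K=J$, $R=\{0,\dots,N\}$ and $r_0=N$. Thirty windows transfer $e_{J+N}$ to $e_N$, while $e_0,\dots,e_{N-1}$ acquire only phases.

The residues in the second stage are distinct because $J\ge N+1$. The final state is exactly (1), the duration is at most $45/(2\pi J)\le T$, and the area is at most $45\times0.2=9$.

It remains to bound the energy. In every window used, $r\in S$ implies $|r-(N-1)/2|\le2K$, so $E_{r+mK}\le18\pi^2m^2K^2$ for $m\ne0$. By (15), the full amplitudes $X=\sum_{k\ge1}X^{(k)}$ satisfy

$$\sum_{r\in S}\sum_{m\ne0}m^2|X_{r,m}(t)|^2\le\Big(0.2\,e^{0.2}\max_m\frac{|m|}{w_m}\Big)^2.$$

The states that begin the window as $e_r$, $r\in S$, therefore have total kinetic energy at most $\sum_{r\in S}E_r+O(K^2)$. Their span contains the occupied orbitals, and $S$ consists of the Fermi sea and at most two further modes of energy $O(K^2)$. The excess energy is thus $O(K^2)$, which proves (18).

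### 4.4. Cost of the acceleration

The area in (18) is optimal up to a constant, by an argument of Mandelstam–Tamm type [17]. In the interaction picture, a unit vector moves with speed at most $\|V\|_\infty$. Since $\chi$ makes an angle $\pi/4$ with the Fermi sea, $F=1$ requires $A\ge\pi/4$.

The growth of the energy at short times is also unavoidable.

**Result 5.** *For $N\ge2$, every protocol satisfies*

$$T\ge\frac{\pi/4-2\arccos\sqrt F}{2\pi\big(\sqrt{v_F^2+2W}+\pi\big)}.\tag{19}$$

To see this, put $\psi(t)=U(t)e_{N-1}$ and follow the unit vector $\xi(t)=U(t)^\dagger z\psi(t)$. It starts at $e_N$, which is orthogonal to the Fermi sea. By (4) and (3),

$$\|\dot\xi\|=2\pi\|(p+\pi)\psi\|\le2\pi\Big(\sqrt{v_F^2+2W}+\pi\Big).$$

The operator $P'z$ maps the orbitals (1) to mutually orthogonal vectors of norm at least $1/\sqrt2$:

$$\chi\mapsto\frac{e_1}{\sqrt2},\qquad e_r\mapsto e_{r+1}\quad(1\le r\le N-2),\qquad e_{N-1}\mapsto\frac{e^{-i\varphi}\chi}{\sqrt2}.$$

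Multiplication by $z$ therefore leaves every vector of the target space within an angle $\pi/4$ of that space. Using (2) twice, $z\psi(T)$ lies within an angle $\pi/4+2\arccos\sqrt F$ of the range of $P(T)$. Equivalently, $\xi(T)$ lies within this angle of the Fermi sea. It must have travelled at least $\pi/4-2\arccos\sqrt F$, which proves (19).

Let $T_{\min}(N,W)$ be the infimum of the durations of exact protocols with excess energy at most $W$. Combining (18) and (19), there are absolute constants $c_1,c_2>0$ such that

$$\frac{c_1}{\sqrt W}\le T_{\min}(N,W)\le\frac{c_2}{\sqrt W}\qquad\text{for all }N\ge2\text{ and }W\ge2CE_F.$$

## 5. Conclusion

We have shown that the NOON state of a TG gas on a ring can be created exactly, for any particle number and in any time, with a bounded pulse area. At short times the energy cost of our protocol is optimal up to a constant. At low energies and large $N$, the minimal time is $L/2v_F$, the time sound takes to travel half-way round the ring. A single rotating lattice attains this limit, and even a square pulse of this duration has fidelity above $0.99$ for all $N\ge6$.

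These gains require more control than stirring with a barrier. The atom number must be known, and the potential must resolve the interparticle spacing, or finer scales for the exact protocols. We have also assumed zero temperature and a strictly one-dimensional gas with infinite repulsion.

We have not shown that fidelity exactly one is possible at $T_*$ itself with $W\ll E_F$, nor found the sharp constant when $W$ is comparable to $E_F$ or larger. These questions, and the extension to finite interactions, remain open.
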